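\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Injectivity of barycentric maps in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $P$ be a convex polytope. Barycentric coordinates $\beta_v$ on $P$
determine a map
\[
P \stackrel{f_Q}{\longrightarrow} Q, \qquad f_Q(x)=\sum_v \beta_v(x)q_v,
\]
to each convex polytope $Q$ of the same combinatorial type. For Wachspress
coordinates on a polygon, all of these maps are injective. We prove that in
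dimension three no smooth construction has this property. On almost every
simplicial polyhedron, any barycentric coordinates which are $C^1$ in the
interior give a noninjective map to some convex $Q$. For real analytic
coordinates the same holds on every polyhedron of large treewidth. As a
consequence, the $C^1$ obstruction occurs in every dimension at least three.
The smoothness hypothesis cannot be weakened to Lipschitz.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:one}
Barycentric coordinates convert a motion of the vertices of a control polytope
into a deformation of everything inside it. A basic requirement is that the
deformation should not fold: distinct points should stay distinct. Jacobson
\cite{jac} showed that no coordinates can guarantee this for nonconvex targets,
even on a square. So the natural question concerns motions which keep the
control polytope convex.

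In the plane, the rational coordinates of Wachspress \cite{wachs} settle the
question. Floater and Kosinka \cite{fk} prove that the Wachspress map between
two convex $d$-gons is always injective, and that the mean value map need not
be. In \cite{is}, Irving and Schenck determine the equations and betti numbers
of the surface $W_d\subseteq \PP^{d-1}$ parameterized by Wachspress
coordinates. Each target polygon gives a linear projection of $W_d$, and the
theorem of Floater and Kosinka says that no chord of the part of $W_d$ lying
over the polygon meets the center of such a projection.

Warren \cite{war} extended Wachspress coordinates to all convex polytopes, and
Kohn and Ranestad \cite{kr} studied the resulting varieties. Winter \cite{win}
conjectured that the Wachspress map is injective in every dimension. Several
other smooth coordinates are in use on polyhedra, among them mean value,
harmonic and maximum entropy coordinates (see \cite{fl}), and one may hope that
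at least some construction extends the planar theorem. Two earlier results bear
on this. Laugesen \cite{lau} showed that the harmonic extension of a
homeomorphism of the two-sphere can fail to be injective. In the positive
direction, Craciun, Garc\'ia--Puente and Sottile \cite{cgs} show that toric
patches are injective when all simplices spanned by the control points are
compatibly oriented; convexity of the target does not imply this condition.

We show that no $C^1$ construction extends the planar theorem. We assume no
formula for the coordinates, no symmetry, no strict positivity, and no
regularity at the boundary beyond continuity.

\subsection{Statement of main results}
Call barycentric coordinates on $P$ \emph{universally injective} if they map the
interior of $P$ injectively into every convex polytope of the same combinatorial
type. A \emph{polyhedron} is a convex $3$-polytope. There are absolute constants
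$\rho$ and $w$ such that the following hold.
\begin{enumerate}
\item If the boundary of a polyhedron contains a patch of the triangular lattice
of radius $\rho$, it has no universally injective $C^1$ coordinates
(Theorem~\ref{main}).
\item Almost all simplicial polyhedra have no such coordinates
(Corollary~\ref{almostall}).
\item In every dimension $n\ge 3$ there are polytopes with no such coordinates
(Corollary~\ref{alldim}).
\item A polyhedron whose graph has treewidth at least $w$ has no universally
injective real analytic coordinates (Theorem~\ref{analytic}).
\end{enumerate}
Statement (4) applies to simple polyhedra as well as simplicial ones, and covers
rational coordinates of any degree without interior poles. By contrast, every
polytope has universally injective piecewise linear coordinates
(Example~\ref{PL}).

The terms above are defined in \S 1.2 and \S 1.3. The proof has four steps. In
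\S 2 we collapse a polyhedron, through convex realizations, onto a tetrahedron or
a triangular bipyramid. This turns injectivity into sign conditions on the chords
and tangent spaces of the coordinate map. In \S 3 we apply these conditions to a
lattice patch. Near a facet, the coordinates of distant vertices either vanish or
are functions of a single variable, which is enough to prove (4). In \S 4 we show
that if these coordinates are positive and $C^1$, then a level surface contains a
straight line which cannot end. So there are interior points near the facet at
which all distant coordinates vanish. In \S 5, two such points and a degree
argument give a contradiction.

\subsection{Geometric Modeling Background}
Let $P\subseteq\R^n$ be a convex $n$-polytope with vertices $p_v$, $v\in V$.
\begin{defn}\label{bcdef}
A continuous map $\beta:P\to\R^V$ is a system of \emph{barycentric coordinates}
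if for all $x\in P$
\[
\beta_v(x)\ge 0,\qquad \sum_v\beta_v(x)=1,\qquad \sum_v\beta_v(x)p_v=x.
\]
We say $\beta$ is $C^1$, or analytic, if it is so on the interior of $P$.
\end{defn}
If $x$ lies on a face of $P$, then $\supp\beta(x)$ consists of vertices of that
face. If $x$ is an interior point, then $\supp\beta(x)$ lies in no facet. For
$X\subseteq V$ and $t\in\R^V$ we write
\[
t(X)=\sum_{v\in X}t_v,\qquad \beta_X=\sum_{v\in X}\beta_v,\qquad
g_v=\nabla\beta_v,\qquad g_X=\nabla\beta_X .
\]
\begin{defn}
A \emph{realization} of $P$ is a convex $n$-polytope $Q\subseteq \R^n$ with
vertices $q_v$ such that $p_v\mapsto q_v$ induces an isomorphism of face
lattices. Put $f_Q=\sum_v\beta_vq_v$. We say $\beta$ is \emph{universally
injective} if $f_Q$ is injective on the interior of $P$ for every realization
$Q$.
\end{defn}
\begin{exm}\label{PL}
The following construction is standard. Subdivide $P$ barycentrically, using the
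average of the vertices of each face as its center. At the center of a face let
$\beta$ be uniform on the vertices of that face, and extend affinely over each
simplex. The associated map $h_Q:P\to Q$ is a simplicial isomorphism of
barycentric subdivisions. So these Lipschitz coordinates are universally
injective.
\end{exm}
\begin{lem}\label{degree}
For any $\beta$ and $Q$, the map $f_Q$ has degree $\pm1$ over the interior of $Q$,
so is onto $Q$. If $\beta$ is $C^1$ and universally injective, then
$\deg f_Q\cdot\det df_Q\ge0$.
\end{lem}
\begin{proof}
The straight line homotopy from $f_Q$ to the homeomorphism $h_Q$ carries each
face of $P$ into the corresponding face of $Q$, so the two maps have the same
degree. An interior point $x$ maps to an interior point of $Q$. Under the second
hypothesis $x$ is the only preimage of that point, so if $\det df_Q(x)\neq0$, its
sign is the degree.
\end{proof}

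\subsection{Graph Theory Background}
Until Corollary~\ref{alldim}, $P$ is a polyhedron. Its graph $G$ is planar and
$3$-connected, as is the dual graph $G^*$, whose vertices are the facets of $P$. A
subset of $V$ is \emph{connected} if it induces a connected subgraph, and two
disjoint subsets are \emph{adjacent} if an edge joins them. Disjoint connected
subsets of a connected graph can always be enlarged to a partition into the same
number of connected sets, by adding one adjacent vertex at a time. We use this
without comment.

A graph $G_0$ is a \emph{minor} of $G$ if $V$ can be partitioned into connected
sets indexed by the vertices of $G_0$, so that adjacent vertices give adjacent
sets. Neither $K_5$ nor $K_{3,3}$ is a minor of a planar graph. The only fact we
need about treewidth is the following.
\begin{thm}[Robertson--Seymour \cite{rs}]\label{grid}
Each planar graph is a minor of every connected graph of sufficiently large
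treewidth.
\end{thm}
Call a symmetric matrix $M$ indexed by the vertices of a graph \emph{admissible}
if it has corank three and exactly one negative eigenvalue, $M_{ij}<0$ when $ij$
is an edge, and all other off-diagonal entries are zero. Let $u_i\in\R^3$ be the
rows of a matrix whose columns are a basis for $\ker M$.
\begin{thm}[Lov\'asz \cite{lov}; see also \cite{ls} and \cite{izm}]\label{lovasz}
If $M$ is admissible for $G^*$, there is a realization of $P$ in which the edge
between facets $i$ and $j$ is the vector $\pm M_{ij}\,u_i\times u_j$. Every
realization arises in this way.
\end{thm}
The strong Arnold property, often included among the hypotheses, is automatic
here: by \cite{ls} each $u_i$ and its neighbors span $\R^3$.

Let $e_0,\ldots,e_5$ be the unit vectors of the planar triangular lattice in
counterclockwise order, with $e_0$ horizontal. For a lattice point $z$, the
\emph{hexagon} $H_r(z)$ and the \emph{ring} $R_r(z)$ consist of the lattice points
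at graph distance at most $r$ and exactly $r$ from $z$. The $i$th \emph{corner}
of the ring is $z+re_i$. The lattice lines form three parallel families. Numbering
each family from $z$ gives three integer coordinates, and $H_r(z)$ is the set
where all three have absolute value at most $r$.
\begin{defn}
A \emph{patch} of radius $r$ in $P$ is a subcomplex of $\partial P$ isomorphic to
the triangulated hexagon $H_r(z)$.
\end{defn}
We identify the vertices of a patch with lattice points. The condition is purely
combinatorial. For example, a sufficiently fine geodesic sphere contains a patch
of any given radius.

\section{Collapsing polyhedra and sign conditions}\label{sec:two}
\subsection{Limits of realizations}
\begin{defn}
A partition of $V$ into connected sets is \emph{tetrahedral} if it has four
pairwise adjacent parts. It is \emph{bipyramidal} if it has five parts
$(A,E;B,C,D)$, and each pair other than $\{A,E\}$ is adjacent.
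\end{defn}
Since $G$ has no $K_5$ minor, $A$ and $E$ are then not adjacent. So the parts
correspond to the vertices of a tetrahedron, or of a bipyramid with apexes $A$ and
$E$.
\begin{prop}\label{collapse}
Fix a tetrahedral or bipyramidal partition, and a realization $Q_0$ of the
corresponding tetrahedron or bipyramid. There is a sequence of realizations of $P$
in which each $q_v$ converges to the vertex of $Q_0$ given by the part containing
$v$.
\end{prop}
\begin{proof}
We use the transversality argument by which Colin de Verdi\`ere \cite{cdv} proved
minor monotonicity of his invariant. Contracting a spanning tree of each part
gives a plane multigraph whose underlying simple graph is the graph of $Q_0$. That
graph is $3$-connected, so each loop and each pair of parallel edges has a side
containing no vertex. Hence the edges of $G^*$ dual to edges between different
parts form a subdivision $\Gamma$ of the dual graph $\Gamma_0$ of $Q_0$.

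By Theorem~\ref{lovasz}, $Q_0$ comes from an admissible matrix $M$ for $\Gamma_0$.
To subdivide an edge $ij$ with $M_{ij}=-m$ by a new vertex $l$, add $m$ to each of
$M_{ii},M_{ij},M_{ji},M_{jj}$, and put $M_{ll}=1$ and $M_{il}=M_{jl}=-\sqrt m$. The
Schur complement of the entry $M_{ll}$ is the old matrix. So the new matrix is
admissible, the old vectors are unchanged, and $u_l=\sqrt m\,(u_i+u_j)$. In
particular
\begin{equation}\label{subdiv}
M_{il}\,u_i\times u_l=M_{lj}\,u_l\times u_j=-m\,u_i\times u_j .
\end{equation}
Repeating gives an admissible matrix for $\Gamma$. Let $M_0$ be its direct sum with
an identity matrix on the remaining vertices of $G^*$.

Let $L$ be the space of symmetric matrices supported on the diagonal and on the
edges of $\Gamma$. The three facets at a trivalent vertex of $Q_0$ are pairwise
adjacent and have independent vectors $u_i$. So the symmetric products $u_i^2$ and
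$u_iu_j$, over the vertices and edges of $\Gamma_0$, span ${\rm Sym}^2\R^3$. This
property survives subdivision, and it says that every quadratic form on
$\ker M_0$ is the restriction of an element of $L$. Thus $L$ is transverse at $M_0$
to the manifold of symmetric matrices of corank three.

Let $J$ be the adjacency matrix of $G^*$. By transversality, for small $\eps>0$
there is a matrix $M_\eps\in M_0-\eps J+L$ of corank three, with $M_\eps\to M_0$.
It is admissible for $G^*$, and we may choose convergent bases for the kernels.
Apply Theorem~\ref{lovasz} to $M_\eps$. Edges inside a part shrink to zero. After
translating and passing to a subsequence, all vertices in a part converge to one
point. By Equation~\eqref{subdiv}, the differences of the limits of adjacent parts
are the edge vectors of $Q_0$, up to sign. These signs agree around each
triangular facet of $Q_0$, hence everywhere. So the limit is a translate of
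$\pm Q_0$, and the result follows.
\end{proof}

\subsection{Chords}
\begin{defn}
A vector $t\in\R^V$ with $t(V)=0$ is \emph{split} if there is a bipyramidal
partition such that, after possibly replacing $t$ by $-t$,
\[
t(A),\,t(E)>0 \quad\mbox{and}\quad t(B),\,t(C),\,t(D)<0 .
\]
\end{defn}
\begin{prop}\label{dependence}
If $t$ is split, then $\sum_vt_vq_v=0$ for some realization $Q$.
\end{prop}
\begin{proof}
Choose a triangle $q_Bq_Cq_D$ in a plane through the origin, and points $q_A,q_E$
spanning a complementary line, so that
\[
t(B)q_B+t(C)q_C+t(D)q_D=0=t(A)q_A+t(E)q_E .
\]
The segment and the triangle cross in their relative interiors, so the five
points are the vertices of a convex bipyramid $Q_0$. For a tuple $q=(q_v)$ and
small $\xi\in\R^3$, put
\[
F(\xi,q)=\sum_v\frac{t_v\,q_v}{1+\xi\cdot q_v}.
\]
Let $q^0$ place each $v$ at the vertex of $Q_0$ given by its part. Then
$F(0,q^0)=0$, and the derivative in $\xi$ there is $-\sum_Xt(X)\,q_Xq_X^T$. This is
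a definite tensor on the line plus a definite tensor on the plane, so it is
invertible. By the implicit function theorem, for each $q$ near $q^0$ there is a
small $\xi$ with $F(\xi,q)=0$. By Proposition~\ref{collapse} we may take $q$ to be
a realization. Its image under the projective map $x\mapsto x/(1+\xi\cdot x)$ is
the required $Q$.
\end{proof}
\begin{cor}\label{nosplit}
If $\beta$ is universally injective, no chord $\beta(x)-\beta(y)$ with $x,y\in P$
is split. If $\beta$ is also $C^1$, no vector in the image of $d\beta_x$ is split.
\end{cor}
\begin{proof}
For interior $x$ and $y$, a split chord gives $x\ne y$ and $f_Q(x)=f_Q(y)$. The
split vectors form an open cone in $\{t(V)=0\}$, so the other cases follow by
taking limits.
\end{proof}

\subsection{Jacobians}
\begin{lem}\label{jacobian}
Let $\beta$ be $C^1$, let $(A,B,C,D)$ be a tetrahedral partition, and put
$\Delta=\det(g_A,g_B,g_C)$.
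\begin{enumerate}
\item $\Delta$ is not identically zero.
\item Suppose $\beta$ is universally injective, and $abc$ is a triangular facet
with $a\in A$, $b\in B$, $c\in C$. Then $\Delta\ge0$ everywhere if $abc$ is
counterclockwise as seen from outside $P$, and $\Delta\le0$ everywhere if it is
clockwise.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q_0$ have the standard basis vectors and the origin as vertices, and let
$Q_j$ be the sequence from Proposition~\ref{collapse}. The maps $f_{Q_j}$ converge
uniformly to $\Psi=(\beta_A,\beta_B,\beta_C)$, and their Jacobians converge
pointwise to $\Delta$. By Lemma~\ref{degree}, $\Psi$ is onto $Q_0$, so Sard's
theorem gives (1).

No facet meets all four parts, since placing a new vertex inside it would give a
planar $K_5$ minor. So $\Psi(\partial P)\subseteq\partial Q_0$, and
$\deg\Psi=\deg f_{Q_j}$ for large $j$. Lemma~\ref{degree} gives
$\deg\Psi\cdot\Delta\ge0$. A second facet meeting $A$, $B$ and $C$ would, together
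with $abc$ and $D$, give a planar $K_{3,3}$ minor. So $abc$ is the only facet whose
image meets the relative interior of the facet of $Q_0$ opposite the origin. It
maps affinely onto that facet, so $\deg\Psi$ is the orientation of $abc$.
\end{proof}

\section{Lattice patches and analytic coordinates}\label{sec:three}
\subsection{Disjoint paths}
For $r\ge4$, the \emph{rays} of $R_r(z)$ are the $6r$ paths
\[
\{z+ne_i+je_{i+2}\mid n\ge r\},\qquad 0\le i<6,\quad 0\le j<r.
\]
They are disjoint, and meet every ring $R_n(z)$ with $n\ge r$ in the same cyclic
order. The six rays with $j=0$ pass through the corners.
\begin{lem}\label{link}
For each $r\ge4$ there is an integer $r^+>r$ with the following property. Match at
most four vertices of $R_r(z)$ with distinct rays, preserving cyclic order. Then
there are disjoint paths joining each vertex to the point of its ray on
$R_{r^+}(z)$, whose inner vertices lie strictly between the two rings.
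\end{lem}
\begin{proof}
Put a token on each chosen vertex, and advance all tokens one step along the rays
on which they stand. A move slides at most one token along its current ring to an
unoccupied neighboring ray, and then advances all tokens one step. The tokens
trace disjoint paths. Any two placements of the tokens with the same cyclic order
are connected by moves, and there are finitely many placements. So a bounded
number of moves suffices.
\end{proof}
The same statement holds for the mirror images of the rays.

\subsection{Peaked vectors}
Put $k=4^++1$. In this section and the next, $H_{k+2}(z)$ is a patch in $P$, and
\[
H=H_{k-1}(z),\qquad O=V\setminus H,\qquad O'=V\setminus H_k(z).
\]
The sets $O$ and $O'$ induce plane graphs in which every face is bounded by a
cycle, so they are $2$-connected.
\begin{defn}
A vector $t\in\R^V$ with $t(V)=0$ is \emph{peaked} if there are distinct triangles
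$abc\subseteq H_2(z)$ and $abd$ such that
\[
\min\{|t_a+t_d|,\,|t_b|,\,|t_c|\}>\sum_{v\in H\setminus\{a,b,c,d\}}|t_v| .
\]
\end{defn}
This is an open condition, and it places no bound on the entries indexed by $O$.
\begin{lem}\label{peaked}
If $t$ is peaked and not split, and $t(O)=0$, then $t_v=0$ for all $v\in O$.
\end{lem}
\begin{proof}
Since $t(H)=0$, the numbers $t_a+t_d$, $t_b$, $t_c$ do not all have the same sign.
Replacing $t$ by $-t$ if necessary, assume exactly one is positive. Suppose
$t_v\neq0$ with $v\in O$.

We first divide $O$. Let $\sigma_i$ consist of the $i$th corner of $R_k(z)$ and its
two neighbors on that ring. Choose $i$ with $v\notin\sigma_i\cup\sigma_{i+3}$.
There is a path in $O$ from $\sigma_i$ through $v$ to $\sigma_{i+3}$ which meets
these two sets only at its ends. Indeed, if $v\in R_k(z)$ we use an arc of the
ring, and otherwise we use that $O'$ is $2$-connected. Delete $v$ from this path.
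Since $O\setminus\{v\}$ is connected, we obtain a partition of it into two
connected sets, containing $\sigma_i$ and $\sigma_{i+3}$ respectively, and both
adjacent to $v$. We may add $v$ to either one. For at least one choice the two sums
of $t$ are nonzero, and they are opposite. Renumbering the corners, we have
connected sets
\[
O=A\sqcup B,\qquad t(A)>0>t(B),\qquad \sigma_3\subseteq A,\quad\sigma_0\subseteq B .
\]

Next we divide $H$. Walk from $a$ and from $b$ along the lattice line $ab$, away
from each other, and from $c$ along a lattice line leading away from $ab$. Stopping
at $R_4(z)$ gives three disjoint paths which avoid $d$. By Lemma~\ref{link} we can
extend them to $R_{k-1}(z)$, so that the path belonging to the positive number ends
at corner $0$, and the others end at corners $1$ and $5$. Call these paths $E$, $C$
and $D$ respectively. Add to $C$ the arc of $R_{k-1}(z)$ which starts just after
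corner $0$ and ends at corner $3$, and add to $D$ the arc strictly between corners
$3$ and $0$ on the other side. Add $d$ to the set containing $a$, and enlarge the
three sets to a partition of $H$. Since $t$ is peaked, $t(E)>0$ and $t(C),t(D)<0$.

The sets $C,D,E$ are pairwise adjacent at the triangle $abc$. The set $\sigma_0$ is
adjacent to all three of them, and $\sigma_3$ is adjacent to $C$ and $D$. Finally,
$A$ and $B$ are adjacent because $O$ is connected. So $t$ is split, a
contradiction.
\end{proof}
\begin{cor}\label{onevariable}
Let $\gamma$ be a continuous map from a convex body to the standard simplex in
$\R^V$, with no split chord. Suppose $\gamma(x_0)-\gamma(x_1)$ is peaked,
$\gamma_O(x_0)=\gamma_O(x_1)=0$, and $\gamma_O$ does not vanish identically near
$x_1$. Then on a neighborhood of $x_0$, each $\gamma_v$ with $v\in O$ is a function
of $\gamma_O$.
\end{cor}
\begin{proof}
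Choose connected neighborhoods $U_0$ of $x_0$ and $U_1$ of $x_1$ so that
$\gamma(x)-\gamma(y)$ is peaked for all $x\in U_0$ and $y\in U_1$. Then
$\gamma_O(U_1)$ contains an interval $[0,\delta]$ with $\delta>0$. Shrink $U_0$ so
that $\gamma_O<\delta$ on it. If $x,x'\in U_0$ have the same value of $\gamma_O$,
choose $y\in U_1$ with this value too. Lemma~\ref{peaked} gives
$\gamma_v(x)=\gamma_v(y)=\gamma_v(x')$ for all $v\in O$.
\end{proof}

\subsection{Analytic coordinates}
\begin{thm}\label{analytic}
There is a constant $w$ such that a polyhedron whose graph has treewidth at least
$w$ has no universally injective analytic coordinates.
\end{thm}
\begin{proof}
Fix one polyhedron $P$ with a patch as above. By Theorem~\ref{grid}, there is a $w$
such that $G$ is a minor of the graph of every polyhedron $\widetilde P$ of
treewidth at least $w$. Let $X_v$, $v\in V$, be the corresponding partition of the
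vertices of $\widetilde P$. Suppose $\beta$ is analytic and universally injective
on $\widetilde P$, and put $\gamma_v=\beta_{X_v}$. Tetrahedral and bipyramidal
partitions for $P$ pull back to $\widetilde P$. So by Corollary~\ref{nosplit}, no
chord of $\gamma$ is split.

Let $abc$ be a triangle containing $z$. Let $x_0$ be a vertex in $X_a$, and $x_1$
the midpoint of an edge joining $X_b$ to $X_c$. The nonzero entries of
$\gamma(x_0)-\gamma(x_1)$ are $1,-\frac12,-\frac12$, so this vector is peaked. The
function $\gamma_O$ is analytic and nonconstant, so Corollary~\ref{onevariable}
applies. It follows that on a nonempty open set, $\nabla\gamma_O\neq0$ and
$\nabla\gamma_v$ is a multiple of $\nabla\gamma_O$ for every $v\in O$.

Now let $a'b'c'$ be a triangular facet of $P$ with vertices in $O$. The analytic
function $\det(\nabla\gamma_{a'},\nabla\gamma_{b'},\nabla\gamma_{c'})$ vanishes on
an open set, hence identically. But $\{a'\},\{b'\},\{c'\}$ and the rest of $V$ form
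a tetrahedral partition, which contradicts Lemma~\ref{jacobian}(1).
\end{proof}
The number of vertices cannot replace treewidth in Theorem~\ref{analytic}. By
\cite{fk}, coning the Wachspress coordinates of a polygon gives universally
injective rational coordinates on the pyramid over it.

\section{Tangent planes and straight lines}\label{sec:four}
In this section $\beta$ is $C^1$ and universally injective. Differentiating the
last condition in Definition~\ref{bcdef} gives
\begin{equation}\label{precision}
\sum_v(g_v\cdot\xi)\,p_v=\xi\quad\mbox{for all }\xi\in\R^3,
\end{equation}
so the image $T_x$ of $d\beta_x$ has dimension three.

\subsection{Aligned points}
\begin{defn}
An interior point $x$ is \emph{aligned} if $g_O(x)\ne0$, $g_{O'}(x)\neq0$, and
$g_v(x)$ is a multiple of $g_O(x)$ for each $v\in O$. In this case we put
\[
\Pi_x=\{t\in T_x\mid t(O)=0\}.
\]
\end{defn}
The plane $\Pi_x$ is supported in $H$. We show that its support is very small. A
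\emph{rhombus} is the vertex set of two triangles $abc$ and $abd$ with a common
edge, and $ab$ is its \emph{diagonal}.
\begin{lem}\label{flip}
If $x$ is aligned and $u,v\in H$ are distinct and not adjacent, then the
coordinates $t_u$ and $t_v$ are linearly dependent on $\Pi_x$.
\end{lem}
\begin{proof}
Some lattice line $\ell$ has $u$ and $v$ strictly on opposite sides. Draw $\ell$
horizontally with $u$ above it, and order $H_k(z)$ row by row, from top to bottom
and from left to right. Let $A$ be the initial segment ending either at $u$ or just
before $u$. Let $B$ be the final segment starting either at $v$ or just after $v$.
Let $C$ be the rest of $H_k(z)$. The sets $A$ and $B$ are connected, and $C$ meets
$R_k(z)$ in a left arc and a right arc, each running from $A$ to $B$.

Move one of these arcs from $C$ to $A$. What remains of $C$ is connected. Indeed,
each vertex of $C\cap H$ can be joined to $\ell$ inside $C\cap H$ one row at a
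time, and the remaining arc meets $\ell$. The moved arc makes $A$ adjacent to $B$,
and the remaining arc makes $C$ adjacent to $A$, $B$ and $O'$. Both $A$ and $B$ are
adjacent to $O'$. So we obtain a tetrahedral partition $(A,B,O',C)$.

The edge of $R_k(z)$ which now joins $A$ to $B$ lies on a triangle whose third
vertex is in $O'$. The two choices of arc give this triangle opposite orientations.
On the other hand, the gradients of the coordinates on $R_k(z)$ are multiples of
$g_{O'}$ at $x$, so moving an arc does not change $\det(g_A,g_B,g_{O'})$ at $x$. By
Lemma~\ref{jacobian}(2), this determinant is zero. Taking the alternating sum over
the four choices of $A$ and $B$ gives $\det(g_u,g_v,g_{O'})=0$ at $x$, which is the
claim.
\end{proof}
\begin{lem}\label{rhombus}
If $x$ is aligned, the support of $\Pi_x$ is a triangle or a rhombus. Let $ab$ be an
edge of the triangle or the diagonal of the rhombus, and let $\eps_a,\eps_b$ be the
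corresponding basis vectors of $\R^V$. Then $\eps_a-\eps_b\in\Pi_x$. If the support
contains $z$, then $\Pi_x$ has a basis of peaked vectors.
\end{lem}
\begin{proof}
Group the vertices of the support into classes, according to proportionality of
the linear forms $t_v$ on $\Pi_x$. There are at least two classes, the forms sum to
zero, and by Lemma~\ref{flip} vertices in different classes are adjacent. In the
lattice, no four points are pairwise adjacent. Two points have at most two common
neighbors, and if they have two, the four points form a rhombus.

If there are two classes, the forms in each class sum to zero. So each class has at
least two vertices, hence exactly two, and the classes are $\{a,b\}$ and $\{c,d\}$
for a rhombus with diagonal $ab$. If there are three classes, then either they are
the vertices of a triangle $abc$, or one class has two vertices and they are
$\{a\},\{b\},\{c,d\}$ for a rhombus with diagonal $ab$.

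In each case let $abd$ be the second triangle on $ab$. Then $t_d$ is a multiple of
$t_c$ on $\Pi_x$, possibly zero, while $t_a$ and $t_b$ are not. So a nonzero vector
of $\Pi_x$ with $t_c=0$ is a multiple of $\eps_a-\eps_b$. Moreover $t_a+t_d$, $t_b$
and $t_c$ are nonzero forms on $\Pi_x$. If the support contains $z$, it lies in
$H_2(z)$, so a general vector of $\Pi_x$ is peaked.
\end{proof}

\subsection{Following a line}
\begin{prop}\label{noaligned}
There is no aligned point $x$ with $z\in\supp\Pi_x$.
\end{prop}
\begin{proof}
Suppose there are such points. Let $\sigma$ be maximal among their supports, and
let $U$ be the set of aligned points with support $\sigma$. Note that membership of
$x$ in $U$ depends only on $d\beta_x$.

First, $U$ is open. For $y$ near a point $x\in U$, the vectors $g_O(y)$ and
$g_{O'}(y)$ are nonzero, and the plane $\{t\in T_y\mid t(O)=0\}$ is close to
$\Pi_x$. By Lemma~\ref{rhombus} it has a basis of peaked vectors. By
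Corollary~\ref{nosplit} and Lemma~\ref{peaked}, these vanish on $O$. So $y$ is
aligned. The support of $\Pi_y$ contains $\sigma$, hence equals $\sigma$.

Choose $ab$ in $\sigma$ as in Lemma~\ref{rhombus}, and put $\xi=p_a-p_b$. By
Equation~\eqref{precision},
\[
d\beta_y(\xi)=\eps_a-\eps_b\quad\mbox{for all }y\in U .
\]
Fix $x\in U$, and let $\tau>0$ be the least number with $x+\tau\xi\notin U$. For
$0\le s<\tau$ and all $y$ sufficiently close to $x$, the segment from $y$ to
$y+s\xi$ lies in $U$. Therefore
\[
\beta(y+s\xi)=\beta(y)+s(\eps_a-\eps_b).
\]
Differentiating in $y$ shows that $d\beta_{x+s\xi}=d\beta_x$. If $x+\tau\xi$ were an
interior point, continuity of $d\beta$ would place it in $U$. So it lies on
$\partial P$. At this point $\beta_a\ge\tau>0$ and $\beta_O=\beta_O(x)$. The latter
number is positive, since $\beta_O\ge0$ and $g_O(x)\ne0$. But no proper face of $P$
contains both $a$ and a vertex of $O$, a contradiction.
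\end{proof}
\begin{thm}\label{local}
Let $F$ be a facet containing $z$. There are interior points $y$ of $P$, arbitrarily
close to the centroid of $F$, with $\supp\beta(y)\subseteq H_k(z)$.
\end{thm}
\begin{proof}
Suppose not. Then $\beta_{O'}>0$ at all interior points in some open neighborhood of
the centroid $x_0$. Choose $x_1\in F$ in this neighborhood, with none of its three
coordinates equal to $\frac13$. Then $\beta(x_0)-\beta(x_1)$ is peaked. By
Corollaries~\ref{nosplit} and~\ref{onevariable}, there is a small closed half ball
$S\subseteq P$ centered at $x_0$ on which each $\beta_v$ with $v\in O$ is a function
of $\beta_O$.

Let $b\neq z$ be a vertex of $F$, and consider $\Psi=(\beta_z,\beta_b,\beta_{O'})$
on $S$. It maps the flat part of $\partial S$ affinely and injectively into
$\R^2\times\{0\}$, and its last coordinate is positive on the rest of $S$. So a small
ball about $\Psi(x_0)$ meets $\Psi(\partial S)$ in its equatorial disc, which is
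covered once. The degree of $\Psi$ is zero below the disc, hence $\pm1$ above it.
Thus $\Psi(S)$ has nonempty interior, and by Sard's theorem
\[
\det(g_z,g_b,g_{O'})\ne0
\]
on some open ball in $S$. On this ball $\beta_O$ is not constant, because
$\beta_{O'}$ is a function of it. Choose a point $x$ of the ball with $g_O(x)\neq0$.
Each $\beta_v$ with $v\in O$ is constant on the level surface of $\beta_O$ through
$x$, so $x$ is aligned. The determinant above shows that $z\in\supp\Pi_x$,
contradicting Proposition~\ref{noaligned}.
\end{proof}

\section{Local supports and the main theorem}\label{sec:five}
We now fix the constants
\[
r=6^+,\qquad N=r^++(k+1)^++3,\qquad\rho=2N .
\]
Assume that $P$ contains a patch $H_\rho(z)$, and that $\beta$ is $C^1$ and
universally injective. We derive a contradiction.

\subsection{Two points with local support}
Put $z_\pm=z\pm Ne_0$, and choose facets $F_\pm$ containing $z_\pm$. By
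Theorem~\ref{local} there are interior points $y_\pm$ with
$\supp\beta(y_\pm)\subseteq H_k(z_\pm)$, whose coordinates at the vertices of $F_\pm$
all exceed $\frac14$. From here on we use only continuity of $\beta$.

Since $y_\pm$ is interior, its support contains a vertex outside $F_\pm$. The lattice
line through some edge of $F_\pm$ strictly separates this vertex from the third
vertex of $F_\pm$. This line divides $H_k(z_\pm)$ into three connected sets: $D_\pm$
on the line, $C_\pm$ on the side of the third vertex, and $B_\pm$ on the other side.
Choose $0<\eta<\frac14$ so that for both signs
\begin{equation}\label{eta}
\beta_{B_\pm}(y_\pm)>\eta,\qquad \beta_{D_\pm}(y_\pm)>\eta,\qquad
\beta_{C_\pm}(y_\pm)>\tfrac14+\eta .
\end{equation}

Number the horizontal rows of the lattice upward, with $z$ in row $0$. For
$s\in\{6,r\}$, let $\Omega_\pm(s)$ be the union of $H_{s^+}(z)$, of
$H_{(k+1)^+}(z_\pm)$, and of the parts of rows $0,1,2,3$ between these two hexagons.
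\begin{lem}\label{twohex}
Let $s\in\{6,r\}$, and fix a sign. Suppose a lattice line divides $H_s(z)$ into
nonempty sets $X$, $Y$, $Z$, where $Y$ lies on the line. There is a bipyramidal
partition with
\[
A\supseteq X\cup(V\setminus\Omega_\pm(s)),\quad E\supseteq Z,\quad
B\supseteq B_\pm,\quad C\supseteq C_\pm\cup Y,\quad D\supseteq D_\pm .
\]
\end{lem}
\begin{proof}
Cut $R_{k+1}(z_\pm)$ into four arcs: the two sides parallel to $D_\pm$, and the two
arcs between them. One of the sides is adjacent to $B_\pm$ and the other to $C_\pm$.
Each of the other two arcs is adjacent to all of $B_\pm$, $C_\pm$ and $D_\pm$. Pick
one vertex on each of the four arcs. On $R_s(z)$ pick the two ends of $Y$, one vertex
of $X$, and one vertex of $Z$.

Each of the two rings has rays, or mirror image rays, which run toward the other
along rows $0,1,2,3$. Apply Lemma~\ref{link} to both rings. At $z$, send the vertex of
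$X$ to row $3$, the vertex of $Z$ to row $1$, and the ends of $Y$ to rows $0$ and $2$.
At $z_\pm$, send the two parallel sides to rows $0$ and $2$, and the other arcs to
rows $1$ and $3$. Both matchings can be chosen to preserve cyclic order. Joining along
the rows gives four disjoint paths between the rings, inside $\Omega_\pm(s)$.

Let $A$ consist of $X$, its path, and the arc which that path reaches. Define $E$ in
the same way from $Z$. Let $C$ consist of $Y$, its two paths, the two parallel sides,
and $C_\pm$. Put $B=B_\pm$ and $D=D_\pm$. These five sets are disjoint and connected,
and have the nine required adjacencies. The set $V\setminus\Omega_\pm(s)$ is connected
and adjacent to the path in row $3$, so we may add it to $A$. Enlarging the five sets
to a partition finishes the proof.
\end{proof}
\begin{cor}\label{oneside}
In the situation of Lemma~\ref{twohex}, suppose $x\in P$ satisfies
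$\beta_{V\setminus H_s(z)}(x)<\eta$, $\beta_Y(x)\le\frac14$ and $\beta_Z(x)>0$. Then
$\beta_X(x)=0$ and $\supp\beta(x)\subseteq\Omega_\pm(s)$.
\end{cor}
\begin{proof}
Put $t=\beta(x)-\beta(y_\pm)$. By Equation~\eqref{eta}, $t(B)$, $t(C)$ and $t(D)$ are
negative. The sets $A$ and $E$ miss $H_k(z_\pm)$, so $t(E)=\beta_E(x)>0$ and
$t(A)=\beta_A(x)$. By Corollary~\ref{nosplit}, $t$ is not split. Hence
$\beta_A(x)=0$.
\end{proof}

\subsection{The degree argument}
\begin{thm}\label{main}
A polyhedron which contains a patch of radius $\rho$ has no universally injective
$C^1$ barycentric coordinates.
\end{thm}
\begin{proof}
We keep the assumptions and notation above. Let $F$ be a facet containing $z$, with
centroid $x_0$. Place the origin of the lattice plane at the centroid of $F$. Let
$\phi(v)\in\R^2$ be the position of $v$ if $v\in H_r(z)$, and put $\phi(v)=0$
otherwise. Define
\[
\Phi(x)=\sum_v\beta_v(x)\phi(v),\qquad K=\Phi^{-1}(0),\qquad
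K_0=\{x\in K\mid\supp\beta(x)\subseteq H_4(z)\}.
\]
The set $K_0$ is closed, and $K_0\cap\partial P=\{x_0\}$.

We claim that $K_0$ is open in $K$. It suffices to show that if $x\in K$ and
$\beta_{V\setminus H_4(z)}(x)<\eta$, then $x\in K_0$. Apply Corollary~\ref{oneside}
with $s=6$, with $Y$ in row $5$, and with $Z\supseteq H_4(z)$. Using both signs gives
\[
\supp\beta(x)\subseteq\Omega_+(6)\cap\Omega_-(6)=H_r(z).
\]
Now apply Corollary~\ref{oneside} with $s=r$. It shows that a lattice line with points
of $\supp\beta(x)$ strictly on both sides carries weight greater than $\frac14$. There
are at most three such lines in each direction. So each of the three lattice
coordinates varies by at most four on the support. Since $\Phi(x)=0$, the weighted mean
of each coordinate is its value at the centroid of $F$, which lies strictly between
$-1$ and $1$. Hence each coordinate has absolute value at most four on the support.
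This proves the claim.

The sets $K_0$ and $K\setminus K_0$ are therefore closed and disjoint. Choose a
continuous function $h$ on $P$ which is $1$ on the first and $-1$ on the second. The map
$(\Phi,h):P\to\R^3$ has no zero, so normalizing gives a map $P\to S^2$. Its restriction
to $\partial P$ has degree zero, because $P$ is a ball. On the other hand, the only
point of $\partial P$ which maps to $(0,0,1)$ is $x_0$. Near $x_0$, the function $h$ is
positive and $\Phi|_F$ is affine and invertible. So the degree is $\pm1$, a
contradiction.
\end{proof}
\begin{cor}\label{almostall}
Among the combinatorial types of simplicial polyhedra with $d$ vertices, the proportion
having a realization with universally injective $C^1$ coordinates tends to zero as
$d\to\infty$.
\end{cor}
\begin{proof}
Cone off the boundary of the hexagon of radius $\rho$ and delete one of the new
triangles. This gives a triangulation of a triangle which contains a patch of radius
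$\rho$. Richmond and Wormald \cite{rw} prove that any fixed triangulation of a triangle
occurs in all but an exponentially small proportion of the rooted $3$-connected
triangulations of the sphere with $d$ vertices. Each combinatorial type has at least one
and at most $O(d)$ rootings, so the result follows from Theorem~\ref{main}.
\end{proof}
\begin{cor}\label{alldim}
For every $n\ge3$, there is a convex $n$-polytope with no universally injective $C^1$
barycentric coordinates.
\end{cor}
\begin{proof}
Suppose the pyramid over a polytope $P$ has such coordinates. The coordinate of the apex
is the normalized height. So on the slice at height $\frac12$, which is a homothetic copy
of $P$, twice the remaining coordinates form a $C^1$ system of barycentric coordinates.
The pyramid over a realization of $P$ is a realization of the pyramid, so this system is
universally injective. Now use Theorem~\ref{main} and induction on $n$.
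\end{proof}
\vskip .1in
\noindent We have not tried to optimize $\rho$ or $w$. We do not know whether
Theorem~\ref{analytic} holds with $C^1$ in place of analytic. In particular, our methods
leave open whether every simple polyhedron has universally injective $C^1$ coordinates.

\end{document}
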